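\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\newcommand{\Lotimes}{\otimes_R^{\mathrm L}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bx}{\boldsymbol{x}}

\begin{document}

\title[A short proof of the local duality principle]{A short proof of the local duality principle for colocalization functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

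\begin{abstract}
Let $W$ be any set of prime ideals of a commutative Noetherian ring $R$, and let $\gamma_W$ be the colocalization functor with support in $W$. We give a short proof of the Local Duality Principle of Nakamura and Yoshino, which says when $\gamma_W$ commutes with $\RHom_R(X,-)$. The proof never computes $\gamma_W$. It deduces the necessary boundedness from the universal property of $\gamma_W$ and the long exact sequence of Koszul cohomology.
\end{abstract}
\maketitle

\section{Introduction}

In what follows, $R$ is a commutative Noetherian ring and $\cD$ is the unbounded derived category of $R$-modules. For $W\subseteq\Spec R$, the complexes whose small support lies in $W$ form a localizing subcategory $\cL_W$ of $\cD$. It determines a colocalization functor $\gamma_W$ and a localization functor $\lambda_W$. When $W$ is specialization-closed, $\gamma_W$ is the local cohomology functor $\mathrm{R}\Gamma_W$, and Foxby \cite[Proposition 6.1]{F} showed that it commutes with $\RHom_R(X,-)$ on $\cD^+$ for $X\in\cD^-_{\rm fg}$. Nakamura and Yoshino \cite[Theorem 4.1]{NY} proved the following version for general subsets, which they named the {\it Local Duality Principle}. Here $\dim W$ is the supremum of the lengths of chains in $W$.

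\begin{theorem}[Theorem \ref{LDP}]\label{LDP intro}
Let $W\subseteq\Spec R$ and $X,Y\in\cD$. Assume one of the following:
\begin{enumerate}
\item $\dim W<\infty$, $X\in\cD^-_{\rm fg}$ and $Y\in\cD^+$;
\item $\dim W<\infty$, $X\in\cD_{\rm fg}$ and $Y$ is a bounded complex of injective modules;
\item $W$ is generalization-closed.
\end{enumerate}
Then there are natural isomorphisms
\begin{align*}
\gamma_W\RHom_R(X,Y)&\cong\RHom_R(X,\gamma_WY),\\
\lambda_W\RHom_R(X,Y)&\cong\RHom_R(X,\lambda_WY).
\end{align*}
\end{theorem}

The purpose of this note is to give a simpler proof of this theorem.

The difficulty is to bound $\gamma_WY$. In \cite[\S 3]{NY}, this is done by computing the functor. One first finds a formula for $\gamma_W$ when $W$ is a point, then one when $\dim W=0$, and then glues these by the octahedral axiom and induction on $\dim W$. That proof of the theorem also relies on local cohomology of unbounded complexes, on results of Foxby and Iyengar \cite{FI}, and on a support formula of Benson, Iyengar and Krause \cite{BIK}. The sequel \cite{NY2} develops similar formulas and gluing triangles for $\lambda_W$.

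We use none of these formulas or results. The bounds come instead from one observation:
\begin{quote}
\it If $T\in\cL_W$ has no nonzero morphism to $Y$, then it has no nonzero morphism to $\gamma_WY$.
\end{quote}
For the lower bound, $T$ is a truncation of a Koszul complex on $\gamma_WY$. The observation then turns cohomology in low degree into a long chain of prime ideals in $W$. For the upper bound, $T$ is the tail of an injective resolution of $\gamma_WY$. Apart from the definition and formal properties of $\gamma_W$, only textbook facts on Koszul complexes and injective modules are needed.

Several ingredients have earlier sources. The formal reduction in Lemma \ref{reduction} and the truncation of $X$ in case (2) are as in \cite[\S 4]{NY}. Detecting support by Koszul complexes is standard; see \cite{FI}, \cite[\S 5]{BIK} and \cite[Proposition 3.6]{SW}. The argument closest to our Proposition \ref{lower} is the proof of \cite[Proposition 6.1]{NY}, which also chooses a maximal counterexample $\fp$ so that the elements outside $\fp$ act bijectively. There the boundedness of $\gamma_W$ is an input, whereas here it is the conclusion.

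In \S 2, we fix notation and collect elementary facts. In \S 3, we prove the two bounds. In \S 4, we deduce Theorem \ref{LDP intro} and the local duality theorem for $\gamma_W$.

\section{Colocalization functors and Koszul complexes}

Complexes are indexed cohomologically. We write $\cD^{\geq a}$ for the subcategory of complexes with no cohomology in degrees less than $a$, and $\cD^+=\bigcup_a\cD^{\geq a}$. The subcategories $\cD^{\leq a}$ and $\cD^-$ are defined dually. The subscript ``fg'' means that every cohomology module is finitely generated. The cohomological truncations of $X$ are denoted by $\sigma_{\leq m}X$ and $\sigma_{>m}X$.

For $Z\in\cD$ and $W\subseteq\Spec R$, set
\begin{align*}
\supp Z&=\{\fp\in\Spec R\mid Z\Lotimes\kappa(\fp)\neq0\},\\
\cL_W&=\{Z\in\cD\mid\supp Z\subseteq W\},\\
\cL_W^\perp&=\{Z\in\cD\mid\Hom_\cD(T,Z)=0\text{ for all }T\in\cL_W\},
\end{align*}
where $\kappa(\fp)=R_\fp/\fp R_\fp$. We recall how the functors in the theorem are defined; see \cite{N} and \cite[\S\S 4.9, 4.11, 7.2]{K}. Each $Y\in\cD$ sits in a triangle
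\begin{equation}\label{triangle}
\gamma_WY\longrightarrow Y\longrightarrow\lambda_WY\longrightarrow\gamma_WY[1]
\qquad(\gamma_WY\in\cL_W,\ \lambda_WY\in\cL_W^\perp).
\end{equation}
A triangle with these two properties is unique up to a unique isomorphism that is the identity on $Y$. Applying $\Hom_\cD(T,-)$ gives the universal property
\begin{equation}\label{universal}
\Hom_\cD(T,\gamma_WY)\cong\Hom_\cD(T,Y)\qquad\text{for }T\in\cL_W.
\end{equation}

\begin{lemma}\label{reduction}
If $\RHom_R(X,\gamma_WY)\in\cL_W$, then both isomorphisms of Theorem \ref{LDP intro} hold for $X$ and $Y$.
\end{lemma}

\begin{proof}
For $T\in\cL_W$, the definition of support gives $T\Lotimes X\in\cL_W$, so
$$\Hom_\cD(T,\RHom_R(X,\lambda_WY))\cong\Hom_\cD(T\Lotimes X,\lambda_WY)=0.$$
Thus $\RHom_R(X,-)$ carries \eqref{triangle} to a triangle whose first term is in $\cL_W$ and whose third term is in $\cL_W^\perp$. Uniqueness gives the isomorphisms. They are natural, being the only morphisms compatible with the maps to and from $\RHom_R(X,Y)$.
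\end{proof}

Let $\bx=x_1,\dots,x_r$ be a sequence in $R$, possibly empty, and let $K(\bx)$ be its Koszul complex, placed in degrees $-r,\dots,0$. For a complex $Z$, we put
$$Z(\bx)=\Hom_R(K(\bx),Z).$$
The ideal $(\bx)$ annihilates the cohomology of $Z(\bx)$. For $y\in R$, there is a triangle $Z(\bx,y)\to Z(\bx)\xrightarrow{y}Z(\bx)\to Z(\bx,y)[1]$, and hence an exact sequence
\begin{equation}\label{koszul}
H^i(Z(\bx,y))\longrightarrow H^i(Z(\bx))\xrightarrow{\ y\ }H^i(Z(\bx))\longrightarrow H^{i+1}(Z(\bx,y)).
\end{equation}
By induction on $r$, if $Z\in\cD^{\geq a}$, then $Z(\bx)\in\cD^{\geq a}$, and $H^a(Z(\bx))$ is the submodule of $H^a(Z)$ annihilated by $(\bx)$. Likewise $Z\in\cL_W$ implies $Z(\bx)\in\cL_W$. Therefore Lemma \ref{reduction} applies to $X=K(\bx)$, and gives
\begin{equation}\label{commute}
(\gamma_WY)(\bx)\cong\gamma_W(Y(\bx)).
\end{equation}

\begin{lemma}\label{support}
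Let $Z\in\cD$, and let $\fp=(\bx)$ be a prime ideal.
\begin{enumerate}
\item $\fp\in\supp Z$ if and only if $Z(\bx)_\fp\neq0$.
\item If each element of $H^*(Z)$ is killed by a power of $\fp$, and each $y\in R\setminus\fp$ acts bijectively on $H^*(Z)$, then $\supp Z\subseteq\{\fp\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $Z(\bx)_\fp\cong Z\Lotimes R_\fp(\bx)$. The cohomology of $R_\fp(\bx)$ is a finite-dimensional $\kappa(\fp)$-vector space, so $R_\fp(\bx)$ is built from shifts of $\kappa(\fp)$ by finitely many triangles. Hence $Z\Lotimes\kappa(\fp)=0$ implies $Z(\bx)_\fp=0$. Conversely, $K(\bx)\otimes_R\kappa(\fp)$ has zero differential, so $Z\Lotimes\kappa(\fp)$ is a direct summand of $Z(\bx)_\fp\Lotimes\kappa(\fp)$.

(2) If $\fq\not\supseteq\fp$, then $Z_\fq=0$. If $\fq\supsetneq\fp$, then multiplication by any $y\in\fq\setminus\fp$ on $Z\Lotimes\kappa(\fq)$ is both invertible and zero.
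\end{proof}

\section{Bounds on colocalization functors}

For $Z\in\cD$ and $m\in\mathbb Z$, consider the set of ideals
$$\Sigma_m(Z)=\{(\bx)\mid\bx\text{ is a finite sequence with }H^i(Z(\bx))\neq0\text{ for some }i\leq m\}.$$
Note that $\Sigma_m(Z)\subseteq\Sigma_{m+1}(Z)$. If $H^m(Z)\neq0$, the empty sequence shows that $\Sigma_m(Z)$ contains the zero ideal. Since $R$ is Noetherian, each element of $\Sigma_m(Z)$ is contained in a maximal one.

\begin{lemma}\label{maximal}
Every maximal element of $\Sigma_m(Z)$ is a prime ideal belonging to $\supp Z$. In particular, $\supp Z=\emptyset$ implies $Z=0$.
\end{lemma}

\begin{proof}
Let $\fp$ be maximal. Choose $\bx$ and $i\leq m$ with $\fp=(\bx)$ and $H=H^i(Z(\bx))\neq0$. If $y\notin\fp$, then $H^i(Z(\bx,y))=0$ by maximality, so $y$ acts injectively on $H$ by \eqref{koszul}. As $\fp H=0$, it follows that $\fp$ is prime and that $H_\fp\neq0$. Now apply Lemma \ref{support} (1).
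\end{proof}

The next proposition is the key step.

\begin{proposition}\label{lower}
Let $Y\in\cD^{\geq a}$, and let $n\geq0$ be an integer such that $\dim(\supp\gamma_WY)\leq n$. Then $\gamma_WY\in\cD^{\geq a-n}$.
\end{proposition}

\begin{proof}
Put $Z=\gamma_WY$ and $\Sigma_m=\Sigma_m(Z)$. We claim that {\it for $m<a$, no ideal is maximal in both $\Sigma_m$ and $\Sigma_{m+1}$}.

Suppose that $\fp$ is such an ideal. It is a prime in $W$ by Lemma \ref{maximal}. Choose $\bx$ with $\fp=(\bx)$ and $T=\sigma_{\leq m}(Z(\bx))\neq0$. For $y\notin\fp$, maximality in $\Sigma_{m+1}$ gives $H^i(Z(\bx,y))=0$ for all $i\leq m+1$. So $y$ acts bijectively on $H^*(T)$ by \eqref{koszul}. Since $\fp H^*(T)=0$, Lemma \ref{support} (2) shows that $T\in\cL_W$. By \eqref{commute} and \eqref{universal},
$$\Hom_\cD(T,Z(\bx))\cong\Hom_\cD(T,Y(\bx)).$$
The right-hand side is zero, because $T\in\cD^{\leq m}$, $Y(\bx)\in\cD^{\geq a}$ and $m<a$. But the canonical morphism $T\to Z(\bx)$ is injective on $H^*(T)\neq0$. This contradiction proves the claim.

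Now let $H^m(Z)\neq0$ with $m<a$. Choose a maximal element $\fp_m$ of $\Sigma_m$, and then successively a maximal element $\fp_{j+1}$ of $\Sigma_{j+1}$ containing $\fp_j$. By the claim and Lemma \ref{maximal},
$$\fp_m\subsetneq\fp_{m+1}\subsetneq\cdots\subsetneq\fp_a$$
is a chain in $\supp Z$. Hence $a-m\leq n$.
\end{proof}

For the upper bound, recall that a complex in $\cD^+$ has a minimal injective resolution $J$: this is a left bounded complex of injective modules with $\Ker d_J^i$ essential in $J^i$ for every $i$. Recall also that an injective module $E$ is a direct sum of injective envelopes $E_R(R/\fp)$ with $\fp\in\Ass E$, and that $E_R(R/\fp)$ satisfies the hypotheses of Lemma \ref{support} (2); see \cite[Theorems 18.4, 18.5]{M}. The first paragraph of the next proof reproves a fact due to Foxby \cite[2.8, 2.9]{F}.

\begin{proposition}\label{upper}
Let $Y$ be a bounded complex of injective modules with $Y^i=0$ for $i>b$, and assume that $\gamma_WY\in\cD^+$. Then $\Hom_\cD(X,\gamma_WY)=0$ for every $X\in\cD^{\geq b+1}$.
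\end{proposition}

\begin{proof}
Let $J$ be a minimal injective resolution of $\gamma_WY$, and let $J^{\geq i}$ be the subcomplex formed by its terms of degree at least $i$. We show by induction that $J^{\geq i}\in\cL_W$ for all $i$. For $i\ll0$, we have $J^{\geq i}=J\in\cL_W$. Assume $J^{\geq i}\in\cL_W$, and take $\fp=(\bx)\in\Ass J^i$. By minimality, $R/\fp$ embeds in $\Ker d_J^i=H^i(J^{\geq i})$, and hence in $H^i(J^{\geq i}(\bx))$. So $\fp\in W$ by Lemma \ref{support} (1). Therefore $J^i\in\cL_W$, and the exact sequence $0\to J^{\geq i+1}\to J^{\geq i}\to J^i[-i]\to0$ gives $J^{\geq i+1}\in\cL_W$.

Morphisms in $\cD$ to a bounded complex of injective modules are represented by chain maps. So \eqref{universal} gives, for degree reasons,
$$\Hom_\cD(J^{\geq b+1},J)\cong\Hom_\cD(J^{\geq b+1},Y)=0.$$
The inclusion $J^{\geq b+1}\to J$ is thus zero in $\cD$, and $\gamma_WY$ is a direct summand of $J/J^{\geq b+1}$ in $\cD$. The latter is a bounded complex of injective modules that vanishes in degrees greater than $b$. Since $X$ is isomorphic to a complex that vanishes in degrees at most $b$, we get $\Hom_\cD(X,J/J^{\geq b+1})=0$.
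\end{proof}

\begin{remark}
Together, Propositions \ref{lower} and \ref{upper} recover the bounds of \cite[Corollary 3.15]{NY}. The lower bound has to come first: for an unbounded complex, the associated primes of a minimal injective resolution need not lie in the support, as Chen and Iyengar \cite{CI} showed.
\end{remark}

\section{Local Duality Principle}

\begin{theorem}[Local Duality Principle]\label{LDP}
Let $W\subseteq\Spec R$ and $X,Y\in\cD$. Assume one of the following:
\begin{enumerate}
\item $\dim W<\infty$, $X\in\cD^-_{\rm fg}$ and $Y\in\cD^+$;
\item $\dim W<\infty$, $X\in\cD_{\rm fg}$ and $Y$ is a bounded complex of injective modules;
\item $W$ is generalization-closed.
\end{enumerate}
Then there are natural isomorphisms
\begin{align*}
\gamma_W\RHom_R(X,Y)&\cong\RHom_R(X,\gamma_WY),\\
\lambda_W\RHom_R(X,Y)&\cong\RHom_R(X,\lambda_WY).
\end{align*}
\end{theorem}

\begin{proof}
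Fix a prime $\fp=(\bx)\notin W$, and put
$$N=(\gamma_WY)(\bx)\cong\gamma_W(Y(\bx)).$$
Then $N_\fp=0$ by Lemma \ref{support} (1), and $\supp N\subseteq W\cap V(\fp)$ because $\fp H^*(N)=0$. Moreover $(\RHom_R(X,\gamma_WY))(\bx)\cong\RHom_R(X,N)$. By Lemmas \ref{reduction} and \ref{support} (1), it therefore suffices to prove
$$\RHom_R(X,N)_\fp=0.$$

Case (1): Proposition \ref{lower}, applied to $Y(\bx)$, allows us to represent $N$ by a left bounded complex. Represent $X$ by a right bounded complex $F$ of finitely generated free modules. Each term of $\Hom_R(F,N)$ is a finite direct sum of terms of $N$, so
$$\RHom_R(X,N)_\fp\cong\Hom_R(F,N_\fp)\cong\RHom_R(X,N_\fp)=0.$$

Case (2): Here $Y(\bx)$ is a bounded complex of injective modules, say vanishing in degrees greater than $b$, and $N\in\cD^+$ by Proposition \ref{lower}. Given $i\in\mathbb Z$, set $m=b-i$ and consider the exact sequence
$$\Hom_\cD(\sigma_{>m}X,N[i])\longrightarrow\Hom_\cD(X,N[i])\longrightarrow\Hom_\cD(\sigma_{\leq m}X,N[i]).$$
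The left term is zero by Proposition \ref{upper}. The right term vanishes at $\fp$ by case (1), since $\sigma_{\leq m}X\in\cD^-_{\rm fg}$. Hence $H^i(\RHom_R(X,N))_\fp=0$.

Case (3): Here $W\cap V(\fp)=\emptyset$, so $N=0$ by Lemma \ref{maximal}.
\end{proof}

\begin{remark}
The proof uses $\dim W<\infty$ only to bound $\dim(\supp N)$. So in (1) and (2) it is enough to assume that $\dim(W\cap V(\fp))<\infty$ for each $\fp\notin W$.
\end{remark}

As in \cite[Corollary 4.5]{NY}, the local duality theorem for $\gamma_W$ follows at once.

\begin{corollary}
Suppose that $R$ has a dualizing complex $D_R$, and put $X^\dagger=\RHom_R(X,D_R)$. For every $W\subseteq\Spec R$ and $X\in\cD_{\rm fg}$, there is a natural isomorphism
$$\gamma_WX\cong\RHom_R(X^\dagger,\gamma_WD_R).$$
\end{corollary}

\begin{proof}
By \cite[Chapter V, \S\S 2, 7]{Ha}, we have $\dim R<\infty$, we may take $D_R$ to be a bounded complex of injective modules, $X^\dagger$ belongs to $\cD_{\rm fg}$, and $X\cong\RHom_R(X^\dagger,D_R)$ naturally. Apply Theorem \ref{LDP} (2) to $X^\dagger$ and $D_R$.
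\end{proof}

\end{document}
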